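\documentclass{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{The optimal perimeter-to-area bound for unions of congruent convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Keleti, finite unions of congruent copies of a convex body have bounded perimeter-to-area ratio. We find the sharp form of this theorem in every dimension. For a planar body of diameter $D$ and inradius $r$ the ratio is at most $\pi D/r^2$, and the constant $\pi$ is best possible. In particular, a union can beat a single copy by an arbitrarily large factor. For thin cones we determine the largest ratio asymptotically, by showing that an upper bound of Gyenes is attained in the limit. We also give unions of unit squares with ratio above $4.375$, and of unit regular triangles with ratio above $8.75$.
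\end{abstract}

\section{Introduction}

For a convex body $K\subset\R^d$, $d\ge2$, let $c(K)$ be the supremum of the ratio of surface area to volume over all finite unions of congruent copies of $K$. Keleti \cite{keleti} showed that $c(K)$ is finite, and asked whether it equals $4$ for the unit square.

The natural guess is that nothing beats a single copy. This is right for discs, but Gyenes \cite{thesis} noticed that it fails for a square with a clipped corner. Kiss and Vidny\'anszky \cite{kv} disproved it for squares and for regular triangles. Their best examples have ratios of about $4.34$ and $7.06$, against $4$ and $4\sqrt3\approx6.93$ for one copy. In all these examples the gain is below ten per cent.

In the other direction, Gyenes \cite{thesis,gyenes} bounded $c(K)$ by averaging the lengths of the chords that start at a boundary point; see \cite{humke} for an exposition. For the unit square this gives about $5.551$. For a thin triangle the two sides do not even have the same order of magnitude. If the legs have length $1$ and enclose a small angle $\gamma$, then one triangle has ratio about $4/\gamma$, while the method of Gyenes gives about $4\pi/\gamma^2$. Kiss and Vidny\'anszky asked for the optimal bound in the case of squares. We consider the same question for Keleti's general theorem.

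\begin{question}
What is the best possible bound for $c(K)$ in terms of the diameter and the inradius of $K$? Is the ratio of a single copy at least correct up to a factor depending only on the dimension?
\end{question}

In this paper we answer both parts for every $d$. If $K$ has diameter $D$ and inradius $r$, and $\kappa_d$ is the volume of the unit ball of $\R^d$, then
\[
c(K)\le \frac{d\kappa_d}{\kappa_{d-1}}\cdot\frac{D^{d-1}}{r^d},
\]
and the constant cannot be lowered (Theorem \ref{t:main}). A single copy has ratio at most $d/r$, so the second answer is negative. The inequality follows quickly from the method of Gyenes. Our main contribution is the matching construction, which shows that for thin cones his bound is asymptotically exact (Theorem \ref{t:cones}). Thus $4\pi/\gamma^2$ is the true asymptotic value for the triangles above. In Section \ref{s:other} we determine $c(K)$ for every triangle within an absolute factor, and improve both numerical records of \cite{kv}. The exact value for the square remains open.

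Two ingredients of the construction come from elsewhere. One is the Venetian blind, used by Davies \cite{davies} and by Falconer \cite{falconer} to build sets with prescribed projections. The other is the idea of exhausting a surface by the openings of smaller and smaller cavities, which appears in Plakhov's work on billiards \cite{plakhov}. We prove everything that we use.

\section{Results}

We write $a(X)$ for the volume of $X\subset\R^d$ and $|X|$ for its $(d-1)$-dimensional Hausdorff measure, and put $p(X)=|\partial X|$. The origin is $O$ and the unit sphere is $\Sp$, so $|\Sp|=d\kappa_d$. The orthogonal projection along $u\in\Sp$ is $\pi_u$. From now on, \emph{discs} and \emph{cubes} are closed and $(d-1)$-dimensional.

\begin{theorem}\label{t:main}
Let $U\subset\R^d$ be a finite union of convex bodies of diameter at most $D$ and inradius at least $r$. Then
\[
\frac{p(U)}{a(U)}\le \frac{d\kappa_d}{\kappa_{d-1}}\cdot\frac{D^{d-1}}{r^d}.
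\]
For every $d\ge2$ the constant $d\kappa_d/\kappa_{d-1}$ is best possible, even for unions of congruent bodies.
\end{theorem}

The constant is $\pi$ in the plane and $4$ in space.

\begin{theorem}\label{t:cones}
Let $B\subset\R^{d-1}$ be the unit ball, or a convex polytope whose centroid is the origin and whose facet hyperplanes are all at distance $1$ from the origin. Let
\[
P_\delta=\{(y,t):0\le t\le1,\ y\in t\delta B\}.
\]
Then
\[
c(P_\delta)=(1+o(1))\,\frac{d\kappa_d}{|B|\,\delta^{d}}\qquad(\delta\to0).
\]
\end{theorem}

The diameter of $P_\delta$ is $1+o(1)$ and its inradius is $(1+o(1))\delta$. So the case when $B$ is the ball gives the optimality in Theorem \ref{t:main}.

\subsection{The upper bounds}

Let $x$ be a regular boundary point of a convex body $K$, that is, one with a unique inner unit normal $\nu$. Almost all boundary points are regular. Let $\ell(x,u)$ be the length of the part of the ray from $x$ in direction $u$ that lies in the interior of $K$. The \emph{thickness} of $K$ at $x$ is
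\[
T(x)=\int_{\Sp}\ell(x,u)\ip{u}{\nu}\,du .
\]
We begin by recalling the argument of Gyenes.

\begin{lemma}[Gyenes]\label{l:gyenes}
If $U$ is a finite union of convex bodies whose thickness is at least $T$ at every regular point, then $T\,p(U)\le d\kappa_d\,a(U)$.
\end{lemma}

\begin{proof}
To each $x\in\partial U$ assign the first body containing it, and take $\ell$ and $\nu$ with respect to this body. Fix $u$. The open segments from $x$ to $x+\ell(x,u)u$ start on $\partial U$ and lie in the interior of $U$, so they are pairwise disjoint. Hence $\int_{\partial U}\ell(x,u)\ip u\nu\,dx\le a(U)$. Now integrate over $u$.
\end{proof}

Let $Y\subset K$ be a $(d-1)$-dimensional convex set with centroid $g$. Suppose that its hyperplane is at distance $h>0$ from $x$, and that its points are within distance $m$ of $x$. For $y\in Y$ and $u=(y-x)/|y-x|$ we have $du=h|y-x|^{-d}dy$ and $\ell(x,u)\ip u\nu\ge\ip{y-x}\nu\ge0$. Therefore
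\begin{equation}\label{e:flat}
T(x)\ge h\,m^{-d}\,|Y|\,\ip{g-x}{\nu}.
\end{equation}

\begin{proof}[Proof of the inequality in Theorem \ref{t:main}]
Suppose that $K$ contains a ball of radius $r$ with centre $g$, and put $h=|g-x|\ge r$. Apply \eqref{e:flat} to the equatorial disc of this ball perpendicular to $g-x$. Since $\ip{g-x}\nu\ge r$ and $h^2+r^2\le h(h+r)\le(h+r)^2$, we get
\begin{equation}\label{e:ball}
T(x)\ge\frac{\kappa_{d-1}r^dh}{(h^2+r^2)^{d/2}}\ge\frac{\kappa_{d-1}r^d}{(h+r)^{d-1}}.
\end{equation}
As $h+r\le D$, Lemma \ref{l:gyenes} gives the inequality.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{t:cones}]
Let $x=(y,t)$ be a regular boundary point of $P_\delta$, and let $\beta=\arctan\delta$. If $t\le1/2$, apply \eqref{e:flat} to the base of $P_\delta$. Here $h=1-t$, $m=(1+O(\delta^2))h$ and $\ip{g-x}\nu=\sin\beta$, so $T(x)\ge(1-O(\delta^2))|B|\delta^d$.

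If $t>1/2$ and $\delta$ is small, then $P_\delta$ contains the ball of radius $\delta/4$ around $(0,t-\delta)$, and this point is within $O(\delta)$ of $x$. By \eqref{e:ball}, $T(x)$ is at least a constant multiple of $\delta$, which exceeds $|B|\delta^d$. Now apply Lemma \ref{l:gyenes}.
\end{proof}

To come close to equality in Lemma \ref{l:gyenes}, we need a union whose boundary lies mostly near the apexes of the cones. A typical boundary point should look into the union only through its own cone, and a typical chord should end soon after leaving that cone. We arrange the first two properties in Section \ref{s:cam} and the third in Section \ref{s:win}.

\subsection{Screens and cameras}\label{s:cam}

\begin{definition}
A convex body $K$ has a \emph{tip} with axis $u\in\Sp$ and half-angle $\beta\in(0,\pi/2)$ if near $O$ it coincides with a closed convex cone with apex $O$, and the inner unit normal of this cone satisfies $\ip\nu u=\sin\beta$ at every regular boundary point.
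\end{definition}

This cone contains $K$, and also the ball of radius $t\sin\beta$ around $tu$ for each $t>0$. The body $P_\delta$ has a tip with $\tan\beta=\delta$. A convex polygon with a vertex of angle $\gamma$ at $O$ has a tip with $\beta=\gamma/2$. Fix a body $K$ with a tip.

\begin{definition}
A \emph{screen} is a $(d-1)$-dimensional compact convex set $X$ together with a copy $K'$ of $K$, rotated about $O$, such that the hyperplane through $O$ parallel to $X$ meets $K'$ only in $O$. Its \emph{weight} is $|\pi_uX|/\sin\beta$, where $u$ is the axis of $K'$.
\end{definition}

\begin{lemma}\label{l:teeth}
Let $(X_j,K_j)$ be finitely many screens with $(X_j+K_j)\cap X_k=\emptyset$ for $j\ne k$. Then $\bigcup_j(X_j+K_j)$ contains a finite union $U$ of copies of $K$ such that $p(U)$ is at least the total weight of the screens.
\end{lemma}

\begin{proof}
Let $N_j\subset X_j$ be a finite $\tau$-net, where $\tau$ is small. Put $U_j=N_j+K_j$ and $U=\bigcup_jU_j$. Let $u_j$ be the axis of $K_j$. For every $x\in X_j$ the point $x+(\tau/\sin\beta)u_j$ belongs to $U_j$. So the first point of $U_j$ on the line $x+\R u_j$ is $x+tu_j$ with $0\le t\le\tau/\sin\beta$. Let $\Gamma_j\subset\partial U_j$ be the set of these first points.

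For small $\tau$ the set $\Gamma_j$ is at positive distance from $X_k+K_k$ for all $k\ne j$. Hence the sets $\Gamma_j$ are disjoint subsets of $\partial U$. Each point of $\Gamma_j$ lies on the boundary of some $z+K_j$, $z\in N_j$. It is within $O(\tau)$ of the hyperplane of $X_j$, and so within $O(\tau)$ of $z$. Thus it lies on the conical part of that boundary, where $\pi_{u_j}$ multiplies measure by $\sin\beta$. Since $\pi_{u_j}\Gamma_j=\pi_{u_j}X_j$, we get $|\Gamma_j|\ge|\pi_{u_j}X_j|/\sin\beta$.
\end{proof}

\begin{definition}
A \emph{window} consists of a cube $W$, a unit normal $e$ of $W$, and a non-empty open set $V\subset\{u\in\Sp:\ip ue>0\}$. Its \emph{beam} of length $L$ is
\[
\{x+su:x\in W,\ u\in\overline V,\ 0\le s\le L\}.
\]
A finite family of windows is \emph{$L$-free} if no such beam meets the cube of another window.
\end{definition}

When we deal with a single window, we use coordinates $(y,t)$ in which $W\subset\{t=0\}$ and $e=(0,1)$. We will put the screens into small cavities behind the window, in such a way that all the copies of $K$ leave a cavity through one opening.

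\begin{definition}
A \emph{camera} for a window $(W,e,V)$ consists of a convex body $M\subset\{t\le0\}$, whose \emph{aperture} $E=M\cap\{t=0\}$ satisfies $|E|>0$, and finitely many screens $(X_j,K_j)$ with $X_j\subset\{t<0\}$. We require that the cones $C_j$ of the bodies $K_j$ satisfy the following:
\begin{itemize}
\item[(i)] $C_j\cap\Sp\subset V$;
\item[(ii)] $(X_j+C_j)\cap\{t\le0\}\subset M$;
\item[(iii)] $(X_j+C_j)\cap X_k=\emptyset$ for $j\ne k$.
\end{itemize}
The \emph{gain} of the camera is the total weight of its screens divided by $|E|$.
\end{definition}

If we shrink $M$ and the sets $X_j$ and translate them parallel to $W$, keeping the bodies $K_j$ unchanged, we get a camera with the same gain. The body $M$ may be much wider than its aperture. The next lemma shows that this costs nothing.

\begin{lemma}\label{l:assembly}
Suppose that $K$ lies within distance $L$ of $O$. Let $(W_i,e_i,V_i)$ be an $L$-free family of windows, and suppose that the $i$th window has a camera of gain $g_i$. Then for every $\eta>0$ the $\eta$-neighbourhood of the union of the beams contains a finite union $U$ of copies of $K$ with
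\[
p(U)\ge(1-\eta)\sum_ig_i|W_i|.
\]
\end{lemma}

\begin{proof}
Choose $0<\zeta<\eta$ so that every beam is at distance more than $2\zeta$ from the other windows. We claim that behind each window $W$ we can place finitely many copies of its camera, with pairwise disjoint bodies of diameter less than $\zeta$, whose apertures lie in $W$ and have total measure at least $(1-\eta)|W|$.

Suppose that finitely many copies have been placed, and let $G$ be the part of the relative interior of $W$ outside their apertures. A compact subset of $G$ of measure at least $|G|/2$ is at positive distance from the bodies already placed and from the rim of $W$. Cover it by cubes from a grid of very small side $h$. At each of these cubes place a camera of diameter $h/3$ whose aperture contains the centre of the cube. The new bodies are disjoint from each other and from the old ones. The new apertures cover the fixed proportion $q=|E|/(3\diam M)^{d-1}$ of each cube. So the uncovered measure drops to at most $(1-q/2)|G|$, and repeating this step proves the claim.

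The screens of all these cameras have total weight at least $(1-\eta)\sum g_i|W_i|$. It remains to check that Lemma \ref{l:teeth} applies to them. Let $(X,K')$ be one of them. By (ii), the part of $X+K'$ in $\{t\le0\}$ lies in its own camera. Together with (iii), this shows that $X+K'$ meets no other screen of the same window. If $x\in X$, $v\in K'$ and $x+v\in\{t>0\}$, then the segment from $x$ to $x+v$ passes through the aperture by (ii), so $x+v$ lies in the beam by (i). Thus $X+K'$ is within $\zeta$ of its own beam. The screens of any other window are within $\zeta$ of that window, so $X+K'$ misses them too.
\end{proof}

For thin cones a flat back wall gives an almost perfect camera.

\begin{lemma}\label{l:thin}
Let $\eps>0$ be small enough in terms of $B$, and let $(W,e,V)$ be a window such that $V$ lies within angle $\eps$ of $e$. Then for all sufficiently small $\delta$ this window has a camera for $K=P_\delta$ with gain at least
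\[
\frac{(1-\eps)\cos\eps}{(1+2\eps)^{d-1}}\cdot\frac{|V|}{|B|\,\delta^d}.
\]
\end{lemma}

\begin{proof}
Call $y/t$ the \emph{slope} of a vector $(y,t)$ with $t>0$. The slopes of the elements of $V$ form an open set $\Sigma\subset\R^{d-1}$ with $|\Sigma|\ge|V|$. Put $\delta'=(1+2\eps)\delta$. For small $\delta$ there are finitely many disjoint cubes $Y_j\subset\R^{d-1}$ of diameter at most $\eps\delta$ such that
\[
Y_j+\delta'B\subset\Sigma\qquad\text{and}\qquad\sum_j|Y_j|\ge(1-\eps)|V|.
\]

Choose $s_j\in Y_j$. Let $K_j$ be the image of $P_\delta$ under the rotation, in a $2$-plane containing $e$, that takes $e$ to the unit vector of slope $s_j$. Its angle $\varphi$ is at most $\eps$. Write a small slope $w$ as $w'+w''$, with $w'$ parallel and $w''$ perpendicular to $s_j$. The rotation changes $w$ into
\[
s_j+\frac{w'/\cos\varphi+w''}{(1-\ip{w}{s_j})\cos\varphi}.
\]
For $w\in\delta B$ and $\delta\le\eps$ this is $s_j+w+O(\eps^2\delta)$, and the error is at most $\eps\delta$ because $\eps$ is small. The set $B$ is convex and contains the unit ball. Hence the slopes of the cone $C_j$ lie in $s+\delta'B$ for every $s\in Y_j$. In particular (i) holds.

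Put $H=1/\delta'$ and $X_j=\{(-Hs,-H):s\in Y_j\}$. Let $M$ be the convex hull of these sets and of $E=B\times\{0\}$. For $b\in B$, the ray from $(-Hs,-H)$ with slope $s+\delta'b$ passes through $(b,0)$, which gives (ii). The sets $X_j$ are disjoint and lie in the hyperplane $\{t=-H\}$, which gives (iii). Finally, the weight of $(X_j,K_j)$ is at least $H^{d-1}|Y_j|\cos\eps/\delta$.
\end{proof}

\subsection{An optimal family of windows}\label{s:win}

We now need a free family for which $\sum|W_i||V_i|$ is about $|\Sp|$ times the volume that it occupies. For directions close to a fixed $e$ we would use walls perpendicular to $e$, a little more than one unit apart. To serve all directions at once, we make each wall almost transparent to the directions it is not meant for. The following finite form of the Venetian blind construction \cite{davies,falconer} does this.

\begin{lemma}\label{l:blind}
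Let $A\subset\Sp$ be a closed cap with centre $e$ and angular radius at most $\pi/3$, and let $Z\subset\Sp$ be a compact set disjoint from $A\cup(-A)$. Let $Q$ be a disc perpendicular to $e$, and let $\eta>0$. Then the $\eta$-neighbourhood of $Q$ contains a finite union $F$ of discs perpendicular to $e$ such that
\[
\pi_uF\supset\pi_uQ\quad(u\in A),\qquad\qquad|\pi_uF|\le\eta\quad(u\in Z).
\]
\end{lemma}

\begin{proof}
Since $\pi_u=\pi_{-u}$, we may assume that $\ip ue\ge0$ on $Z$. Put $\tau=\eta/(2|Q|+1)$ and
\[
A^*=\{n\in\R^d:\ip un\ge0\text{ for all }u\in A\}.
\]
By separation and compactness there are $n_1,\dots,n_m\in A^*$ such that each $u\in Z$ has $\ip u{n_j}\le-1$ for some $j$. Let $w_0=e$ and $w_j=w_{j-1}+|w_{j-1}|n_j$. Then each $u\in Z$ has $\ip u{w_j}\le0$ for some $j$, so $u$ is orthogonal to some point of the polygonal path $w_0w_1\dots w_m$. Subdividing the path into steps of length at most $\tau$, we get vectors $\nu_0=e,\nu_1,\dots,\nu_N$ with
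\begin{align}
&1/2\le\ip u{\nu_0}\le\ip u{\nu_1}\le\dots\le\ip u{\nu_N}&&(u\in A),\label{e:mono}\\
&\min_k|\ip u{\nu_k}|\le\tau&&(u\in Z).\label{e:zero}
\end{align}

We construct sets $F_0=Q,F_1,\dots,F_N$ with $\pi_uF_k\supset\pi_uQ$ for all $u\in A$. Each $F_k$ will be a finite union of compact convex pieces perpendicular to $\nu_k$, whose measures add up to less than $2|Q||\nu_k|$. Moreover, $F_{k+1}$ can be taken in any given neighbourhood of $F_k$.

If $\nu_{k+1}$ is parallel to $\nu_k$, then $|\nu_{k+1}|\ge|\nu_k|$ by \eqref{e:mono}, and we take $F_{k+1}=F_k$. Otherwise let $Y$ be a piece of $F_k$, lying in the hyperplane $\ip x{\nu_k}=b$. For small $h>0$ we replace it by the finite union of convex pieces
\[
Y'=\{x:\ b\le\ip x{\nu_k}\le b+h,\ \ \dist(x,Y)\le2h,\ \ \ip x{\nu_{k+1}}\in h\Z\}.
\]
By \eqref{e:mono}, a line through a point of $Y$ with direction in $A$ crosses the slab $b\le\ip x{\nu_k}\le b+h$ in a segment of length at most $2h$, along which $\ip x{\nu_{k+1}}$ increases by at least $h$. So this line meets $Y'$.

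To estimate $|Y'|$, choose $v\perp\nu_k$ with $\ip v{\nu_{k+1}}=1$. The set $Y'+[0,h)v$ has volume $h|Y'|/|\nu_{k+1}|$. It lies in the slab and within $O(h)$ of $Y$, so its volume is at most $h(|Y|+o(1))/|\nu_k|$. Thus $|Y'|/|\nu_{k+1}|\le|Y|/|\nu_k|+o(1)$ as $h\to0$, and a small enough $h$ gives the required $F_{k+1}$.

For every $u\in\Sp$, the projections of the pieces of $F_k$ have total measure at most $2|Q||\ip u{\nu_k}|$. These projections are finitely many convex sets of bounded diameter. Hence $F_k$ has an open neighbourhood $G_k$ such that
\[
|\pi_uG_k|\le2|Q||\ip u{\nu_k}|+\tau\qquad\text{for all }u\in\Sp.
\]
We make the choices in the order $F_0,G_0,F_1,G_1,\dots$, with $G_0$ in the $\eta$-neighbourhood of $Q$ and $F_{k+1}\subset G_{k+1}\subset G_k$. By \eqref{e:zero} we then have $|\pi_uG_N|\le\eta$ for all $u\in Z$.

Finally, cover $F_N$ by finitely many balls of a small radius $\rho$ centred in $F_N$. Replace each ball by the concentric disc of radius $2\rho$ perpendicular to $e$. For $u\in A$ the projection of the disc contains that of the ball. For small $\rho$ the discs lie in $G_N$, and we let $F$ be their union.
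\end{proof}

\begin{lemma}\label{l:windows}
For every $0<\eps<1/10$ there are $R>1/\eps$ and a $(1+\eps)$-free family of windows $(W_i,e_i,V_i)$ such that each $W_i$ lies within distance $R+1$ of $O$, each $V_i$ lies within angle $\eps$ of $e_i$, and
\[
\sum_i|W_i||V_i|\ge(1-8\eps)\,|\Sp|\,\kappa_dR^d .
\]
\end{lemma}

\begin{proof}
Apply Vitali's covering theorem in an open hemisphere and reflect in $O$. This gives a finite symmetric family $\mathcal A$ of disjoint closed caps, of radii at most $\eps$ and total measure at least $(1-\eps)|\Sp|$. For a cap $A\in\mathcal A$ with centre $e$, the \emph{walls} of $A$ are the discs in which the hyperplanes
\[
\ip xe\in\eps+(1+4\eps)\Z
\]
cut the ball of radius $R$ around $O$. Fix $R>1/\eps$ so large that the walls of each cap have total measure at least $(1-5\eps)\kappa_dR^d$. Let $n$ be the number of all walls, and let $\eta<\eps/2$ be very small. Replace each wall $Q$ of each cap $A$ by the set $F$ of Lemma \ref{l:blind}, where $Z$ is the union of the caps other than $\pm A$. We call these sets \emph{blinds}.

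Fix $A$, $e$, $Q$ and $F$. The walls of $-A$ lie at the levels $\ip xe\in-\eps+(1+4\eps)\Z$. So among the walls of $\pm A$, the one preceding $Q$ is at least $2\eps$ behind it, and the next one is at least $1+2\eps$ ahead. Consequently, a segment of length $1+\eps$ that starts in $F$ with direction in $A$ meets no other blind of $\pm A$.

Let $F^\circ$ be the union of the relative interiors of the discs of $F$. Let $\Lambda_F$ be the set of pairs $(x,u)\in F^\circ\times\operatorname{int}A$ such that the segment $x+[0,1+\eps]u$ meets $F$ only in $x$ and meets no other blind. Such a segment is at positive distance from the other blinds and from the discs of $F$ outside the hyperplane of $x$. Hence $\Lambda_F$ is open in $F^\circ\times\Sp$.

Fix $u\in\operatorname{int}A$, and consider the lines of direction $u$ that meet $Q$ and miss the blinds of all caps other than $\pm A$. Their projection along $u$ has measure at least $|Q|\cos\eps-n\eta$. Each of them meets $F$ in a non-empty finite set. For almost all of them the last point $x$ of this set lies in $F^\circ$, and then $(x,u)\in\Lambda_F$. So the product measure of $\Lambda_F$ is at least $|A|(|Q|\cos\eps-n\eta)$. If $\eta$ is small enough, the sum of these measures over all blinds exceeds $(1-7\eps)|\Sp|\kappa_dR^d$.

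Take a compact set $\Lambda'\subset\Lambda_F$ of almost the same measure, and cut the hyperplanes of $F$ into the cubes of a fine grid. For each cube $W$ for which the set
\[
\{u:(x,u)\in\Lambda'\text{ for some }x\in W\}
\]
is non-empty, let $V$ be a small open neighbourhood of this set. The products $W\times V$ cover $\Lambda'$. Since $\Lambda_F$ is open, we have $W\times\overline V\subset\Lambda_F$ if the grid and the neighbourhoods are small enough. Shrink the cubes slightly to make them disjoint. The windows $(W,e,V)$ obtained in this way from all the blinds are $(1+\eps)$-free by the definition of $\Lambda_F$, and they satisfy the required estimate.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{t:cones}]
Fix a small $\eps>0$ and take the windows of Lemma \ref{l:windows}. There are finitely many of them and they do not depend on $\delta$. So for all small $\delta$, Lemma \ref{l:thin} applies to each of them, and $P_\delta$ lies within distance $1+\eps$ of $O$. Lemma \ref{l:assembly} with $\eta=\eps$ gives a finite union $U$ of copies of $P_\delta$ with
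\[
p(U)\ge\frac{1-O(\eps)}{|B|\,\delta^d}\sum_i|W_i||V_i|\ge(1-O(\eps))\,\frac{d\kappa_d}{|B|\,\delta^d}\,\kappa_dR^d .
\]
The set $U$ lies within distance $R+3$ of $O$, so $a(U)\le(1+3\eps)^d\kappa_dR^d$. The implied constants depend only on $d$, and $\eps$ was arbitrary.
\end{proof}

This completes the proofs of Theorems \ref{t:cones} and \ref{t:main}.

\section{Squares and triangles}\label{s:other}

Screens and cameras are also useful for polygons that are not thin. In this section we identify $\R^2$ with $\mathbb C$, and put
\[
\lambda=\frac{8}{2\sqrt2-1}=4.3753\ldots
\]

\begin{theorem}\label{t:plane}
For the unit square we have $c(K)\ge\lambda$. For every triangle $K$ with diameter $D$ and smallest angle $\gamma$ we have
\[
\frac{\lambda}{D(1-\cos\gamma)}\le c(K)\le\frac{8\pi}{D(1-\cos\gamma)}.
\]
In particular, $c(K)\ge2\lambda>8.75$ for the regular triangle of side $1$.
\end{theorem}

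If the sides of the triangle are $s_1\le s_2\le D$, then its inradius is $r=\frac12(D+s_2-s_1)\tan\frac\gamma2\ge\frac D2\tan\frac\gamma2$. So the upper bound follows from Theorem \ref{t:main}. A single triangle has ratio $2/r$. Hence the lower bound shows that for \emph{every} triangle, $c(K)$ exceeds the ratio of one copy by a factor of at least $\lambda/(4\sin\gamma)>1.26$.

For the lower bounds we need two lemmas. A \emph{wedge} is a closed angular region of angle less than $\pi$.

\begin{lemma}\label{l:curve}
Let $\Gamma$ be a compact regular simple $C^1$ curve, closed or not. For $x\in\Gamma$ let $K(x)$ be a rotated copy of a fixed square or wedge with a vertex at $O$, depending continuously on $x$. Suppose that $x+K(x)$ meets $\Gamma$, and also the tangent line of $\Gamma$ at $x$, only in $x$. Take a sufficiently fine polygon inscribed in $\Gamma$, with vertices $x_j$. Let $X_j$ be a closed segment in the relative interior of the side $x_jx_{j+1}$, and let $K_j=K(x_j)$. Then the line through $O$ parallel to $X_j$ meets $K_j$ only in $O$, and $(X_j+K_j)\cap X_k=\emptyset$ for $j\ne k$.
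\end{lemma}

\begin{proof}
A fine inscribed polygon is simple, and the directions of its sides are uniformly close to the tangent directions. This gives the first statement. If the second fails for arbitrarily fine polygons, then they contain distinct points $y\in X_j$ and $y'\in X_k$ with $y'-y\in K_j$. Along a subsequence $y\to x\in\Gamma$ and $y'\to x'\in\Gamma$. Then $x'\in x+K(x)$, so $x'=x$. But then the line $yy'$ tends to the tangent line at $x$, so a tangent direction belongs to the cone of $K(x)$, a contradiction.
\end{proof}

\begin{lemma}\label{l:arc}
Let $K$ be a convex polygon with a vertex of angle $\gamma$ at $O$, and let $(W,e,V)$ be a window for which $V$ is an arc longer than $\gamma$. Then this window has cameras with gain arbitrarily close to
\[
\frac1{1-\cos\gamma}\int_V\ip ue\,du .
\]
\end{lemma}

\begin{proof}
Let $W$ lie on the real axis and let $e=i$. Choose an interval $[\theta_0,\theta_1]\subset(0,\pi)$, longer than $\gamma$, such that the corresponding arc lies in $V$ and almost fills it. For $\theta_0\le\theta\le\theta_1-\gamma$ let $C(\theta)$ be the wedge between the directions $\theta$ and $\theta+\gamma$, and let
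\[
x(\theta)=-\frac{\sin\theta}{\sin\gamma}\,e^{i(\theta+\gamma)}=1-\frac{\sin(\theta+\gamma)}{\sin\gamma}\,e^{i\theta}.
\]
Then $x(\theta)+C(\theta)$ meets the real axis in $[0,1]$. The points $x(\theta)$ form an arc, below the axis, of a circle through $0$ and $1$.

Let $M$ be the convex hull of this arc and $E=[-\eta,1+\eta]$. For small $\eta>0$ its boundary consists of $E$, the arc, and the two segments $[-\eta,x(\theta_0)]$ and $[x(\theta_1-\gamma),1+\eta]$. Attach the wedge $C(\theta)$ to $x(\theta)$, the wedge $C(\theta_0)$ to the points of the first segment, and $C(\theta_1-\gamma)$ to those of the second. Shorten these three curves slightly at both ends. Each attached wedge now meets the axis in the relative interior of $E$, so its part below the axis lies in the interior of $M$, except for its apex.

Hence Lemma \ref{l:curve} applies to each of the three curves. By compactness, for fine enough polygons the wedges along one polygon also miss the other two, and still meet the axis inside $E$. So we obtain a camera, each screen carrying the rotated copy of $K$ whose cone is the corresponding wedge.

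Let $\eta$, the shortenings and the mesh tend to zero. In the limit the two segments are parallel to sides of their wedges, so their weights tend to their lengths, $\sin\theta_0/\sin\gamma$ and $\sin\theta_1/\sin\gamma$. On the arc we have $x'(\theta)=-e^{i(2\theta+\gamma)}/\sin\gamma$, and the axis of $C(\theta)$ is $e^{i(\theta+\gamma/2)}$. So the gain tends to
\[
\frac{\sin\theta_0+\sin\theta_1}{\sin\gamma}+\int_{\theta_0}^{\theta_1-\gamma}\frac{\sin(\theta+\gamma/2)}{\sin\gamma\,\sin(\gamma/2)}\,d\theta=\frac{\cos\theta_0-\cos\theta_1}{1-\cos\gamma}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:plane}]
We let a square turn while its centre travels around a small loop, as suggested by the computer-generated example of $25$ squares in \cite{kv}. Fix $0<\rho<\rho_0=(2-\sqrt2)/4$, and let $\Gamma$ be the closed curve
\[
z(t)=\frac{e^{it}+\rho e^{-4it}}{\sqrt2}.
\]
The points $z(t+k\pi/2)$, $k=0,1,2,3$, are the vertices of a unit square $S(t)$ with centre $\rho e^{-4it}/\sqrt2$. We claim that $S(t)$ contains no other point of $\Gamma$. Indeed, $z(t+h)\in S(t)$ if and only if
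\[
w=e^{ih}+\rho e^{-5it}(e^{-4ih}-1)
\]
satisfies $|\operatorname{Re}w|+|\operatorname{Im}w|\le1$. If $h$ is not a multiple of $\pi/2$, then $m=|\cos h|+|\sin h|$ lies in $(1,\sqrt2]$, and $|e^{-4ih}-1|=2(m^2-1)$. Therefore
\[
|\operatorname{Re}w|+|\operatorname{Im}w|-1\ge(m-1)\bigl(1-2\sqrt2\,\rho\,(m+1)\bigr)>0
\]
by the choice of $\rho_0$, which proves the claim.

It follows that $\Gamma$ is simple. It winds once around $O$, and $O$ is an interior point of every $S(t)$. So all these squares lie in the closed region $\Omega$ bounded by $\Gamma$. By Green's formula, $a(\Omega)=\frac\pi2(1-4\rho^2)$.

We have $z'(t)=ie^{it}(1-4\rho e^{-5it})/\sqrt2$. Since $4\rho<1/\sqrt2$, this vector is non-zero and makes an angle less than $\pi/4$ with $ie^{it}$. So the tangent line at $z(t)$ meets $S(t)$ only in $z(t)$. Fix $0<L<1$ and apply Lemma \ref{l:curve} to the squares $K(z(t))=L\,(S(t)-z(t))$, with segments $X_j$ that almost fill the sides. The axis of $K(z(t))$ is $-e^{it}$. Writing $u_j$ for the axis of $K_j$, as the polygon is refined we get
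\[
\sqrt2\sum_j|\pi_{u_j}X_j|\to\int_0^{2\pi}(1-4\rho\cos5t)\,dt=2\pi ,
\]
and the sets $X_j+K_j$ lie in arbitrarily small neighbourhoods of $\Omega$. The left side is the total weight of the screens $(X_j,K_j)$. By Lemma \ref{l:teeth}, the square of side $L$ has
\[
c(K)\ge\frac{2\pi}{a(\Omega)}=\frac4{1-4\rho^2}.
\]

Now let $K$ be a triangle of diameter $L$, with its smallest angle $\gamma\le\pi/3$ at $O$. Regard the segments $X_j$ as windows, where $V_j$ is the open quarter circle of directions pointing into the square $K_j$, and $e_j$ is the unit normal on that side. The $j$th beam of length $L$ lies in $X_j+K_j$, so the family is $L$-free. Also,
\[
|X_j|\int_{V_j}\ip u{e_j}\,du=\sqrt2\,|\pi_{u_j}X_j|.
\]
So Lemmas \ref{l:arc} and \ref{l:assembly} give
\[
c(K)\ge\frac{4}{(1-4\rho^2)(1-\cos\gamma)}.
\]
In both cases let $L\to1$ and $\rho\to\rho_0$, and use that $c(sK)=c(K)/s$ and $4/(1-4\rho_0^2)=\lambda$.
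\end{proof}

\section{Open problems}

The windows of Lemma \ref{l:windows} can be used only by very thin bodies, so they do not settle the question of Kiss and Vidny\'anszky about squares. The answer now lies between $4.375$ and $5.551$.

\begin{question}
What is $c(K)$ for the unit square?
\end{question}

Our unions consist of an enormous number of copies, and we made no attempt to economise.

\begin{question}
By how large a factor can a union of $k$ congruent planar convex bodies beat the ratio of a single one, as a function of $k$?
\end{question}

In Theorem \ref{t:cones} the upper bound uses the centroid of the base, while the construction uses its inscribed ball. This is why we assumed that the ball is centred at the centroid.

\begin{question}
For an arbitrary convex base $B$, does $\delta^dc(P_\delta)$ converge as $\delta\to0$? If so, what is the limit?
\end{question}

\end{document}
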